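\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Logarithms and Edges in the Dimensional Crossover of Quantum
Antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero temperature correlation length and spin gap of an antiferromagnetic
strip of large width $L$ are calculated by matching the $(2+1)$-dimensional
non-linear $\sigma$-model to the $(1+1)$-dimensional one. For periodic boundary
conditions the matching is carried to three loops, one more than was known. The
next term in the formula of Chakravarty, Halperin, Nelson, Hasenfratz and
Niedermayer is found to be of order $L^{-2}\ln L$, rather than $L^{-2}$, with a
universal coefficient. For a Lorentz invariant magnet the accompanying constant
is also determined, in terms of forward magnon scattering. For open edges the
matching is carried to two loops. Here the periodic formula fails at leading
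order: the correlation length acquires a factor $L^{-1/2}$. Its amplitude is
related to the susceptibility of a single edge, and the result agrees with
published Monte Carlo data for spin-1/2 ladders.
\end{abstract}
\maketitle

A Heisenberg antiferromagnet on a wide strip behaves in two different ways. On
scales shorter than the width $L$, it resembles the square-lattice magnet, with
N\'eel order and weakly interacting spin waves of stiffness $\rho_s$ and
velocity $c$ \cite{CHN}. On longer scales it is a chain, described by the
$(1+1)$-dimensional $O(3)$ non-linear $\sigma$-model \cite{Haldane}. The
topological angle of this model is $\theta=2\pi Sn_l$, where $S$ is the spin and
$n_l=L/a$ is the number of legs \cite{ladders}. When $Sn_l$ is an integer, there
is a spin gap $\Delta$ and a finite correlation length $\xi$.

Chakravarty \cite{SC} observed that a periodic strip at zero temperature is
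equivalent to the infinite magnet at the temperature $\hbar c/k_BL$. The
results of Chakravarty, Halperin and Nelson \cite{CHN}, with the two-loop
matching of Hasenfratz and Niedermayer \cite{HN}, then give
$\Delta=\hbar c/\xi$ and
\begin{equation}
\xi=\frac e8\,\frac{\hbar c}{2\pi\rho_s}\,e^{1/t}
\left[1-\frac t2+\cdots\right],\qquad t=\frac{\hbar c}{2\pi\rho_sL}.
\label{old}
\end{equation}

Two questions about this formula have, to my knowledge, remained open. The
first concerns the omitted term, which has been taken to be $O(t^2)$. Beard
{\em et al.} \cite{Beard} fitted it to thermal Monte Carlo data, and Hasenfratz
\cite{Has} calculated the lattice effects that dominate it at large $S$, but the
three-loop graphs of the same order have not been evaluated. The second
concerns the boundary condition, since real ladders have open edges.
Semiclassical mappings \cite{ladders} allow for the edges, but leave out the
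fluctuations that fix the prefactor. Simulations \cite{SCG} found nearly the
same $\xi$ for both boundary conditions at $n_l=6$, which suggested that the
difference disappears for wide ladders. On the other hand, the susceptibility
of a single edge is known to diverge logarithmically \cite{HS,MS}.

The present paper answers both questions, in Eqs.~(\ref{per}) and (\ref{open})
below. Like Eq.~(\ref{old}), these are asymptotic expansions in the effective
field theory. They assume N\'eel order in two dimensions and the Bethe ansatz
value of the $\sigma$-model gap, and are not rigorous theorems about the lattice
Hamiltonian.

With $\hbar=c=k_B=1$, the Euclidean action of an $N$-component unit vector
$\Omega$ is
\begin{equation}
{\cal S}=\int d\tau\,dx\int_0^Ldy\left[\frac{\rho_s}2(\partial_\mu\Omega)^2
+l_1(\partial_\mu\Omega\cdot\partial_\mu\Omega)^2
+l_2(\partial_\mu\Omega\cdot\partial_\nu\Omega)^2\right].
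\label{action}
\end{equation}
Edge terms, and four-derivative terms that break Lorentz invariance, will be
added later. I write $\lambda=1/\rho_s$ and $n=N-2$. The antiferromagnet has
$n=1$, but general $n$ provides useful checks. The $(\tau,x)$ plane is continued
to $D=2-2\epsilon$ dimensions, labelled by Latin indices, and each loop carries
the $\overline{\rm MS}$ factor $(\mu^2e^\gamma/4\pi)^\epsilon$, where $\gamma$
is Euler's constant. The loop corrections to the stiffness at $L=\infty$ have no
scale and vanish, so $\rho_s$ is the physical stiffness.

At distances large compared with $L$, the action reduces to
$(2g_0)^{-1}\int d^Dx\,(\partial_i\Omega)^2$; higher derivatives are suppressed
by powers of $L/\xi$. Two facts about this model are needed. First, its
$\overline{\rm MS}$ coupling $\alpha=g/2\pi$ obeys \cite{BW}
\[
\mu\frac{d\alpha}{d\mu}=-n\alpha^2\left[1+\alpha+\frac{n+4}4\alpha^2
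+\beta_3\alpha^3+\cdots\right],
\]
with $\beta_3=23/12$ for $n=1$. Second, its gap for $n=1$ is
$(8/e)\Lambda_{\overline{\rm MS}}$ \cite{HMN}. It follows that
\begin{align}
\frac1{g_0}&=\frac1g+\frac n{4\pi\epsilon}+\frac{ng}{(4\pi)^2\epsilon}
+\frac{g^2}{(4\pi)^3}\left[\frac{n(n+4)}{3\epsilon}
-\frac{n^2}{3\epsilon^2}\right]+\cdots,\label{bare}\\
\xi&=\frac{e}{8}\,\frac\alpha\mu\exp\left[\frac1\alpha+\frac\alpha4
+\frac{5\alpha^2}{24}+O(\alpha^3)\right]\qquad(n=1).\label{xi2d}
\end{align}

To find $g_0$, I compare the response of the two theories to a uniform twist
$k$ along $x$. The twist was also the probe in Refs.~\cite{HN,Has}. Here,
following Braaten and Nieto \cite{BN}, I expand in $k$ before integrating. All
loops of the reduced theory then vanish, and its free energy density changes by
$k^2/2g_0$. In the strip, put
\[
\Omega_1+i\Omega_2=\sqrt{1-\lambda u}\;e^{i(kx+\sqrt\lambda\,\vartheta)},
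\qquad(\Omega_3,\ldots,\Omega_N)=\sqrt\lambda\,\phi,\qquad u=\phi^2 .
\]
The invariant measure is flat in $\vartheta$ and $\phi$. At $k=0$ the
two-derivative Lagrangian is
\[
\tfrac12(\partial\phi)^2+\tfrac12(\partial\vartheta)^2
-\tfrac\lambda2u(\partial\vartheta)^2+\tfrac\lambda8(\partial u)^2
+\tfrac{\lambda^2}8u(\partial u)^2+\cdots .
\]
Up to a total derivative, the twist adds
$\frac12k^2(\rho_s-u)-\sqrt\lambda\,k\,u\,\partial_x\vartheta$. Therefore,
leaving $l_1$ and $l_2$ aside for the moment,
\begin{equation}
\frac1{g_0}=\int_0^Ldy\,(\rho_s-\langle u\rangle)-\lambda X,\qquad
X=\int d^Dx\int_0^Ldy\,dy'\,
\langle(u\partial_x\vartheta)(x,y)\,(u\partial_x\vartheta)(0,y')\rangle .
\label{match}
\end{equation}
The infrared poles of this expression must reproduce Eq.~(\ref{bare}).

Consider first the periodic strip, and set $L=\mu=1$. A momentum is $P=(p,M)$
with $M\in2\pi\mathbb Z$, and $\int_P=\sum_M\int d^Dp/(2\pi)^D$. Let $z=p^2$,
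$s=P^2=z+M^2$ and $v=M^2/s$. A prime denotes $\partial/\partial z$, so that
$\int_Pzf'=-\frac D2\int_Pf$. With $Q=(q,Q_y)$ and $R=P-Q$, define
\[
I=\int_Q\frac1{Q^2},\quad B=\int_Q\frac1{Q^2R^2},\quad
\dot B=\int_Q\frac1{Q^4R^2},\quad B_{\mu\nu}=\int_Q\frac{Q_\mu Q_\nu}{Q^2R^2},
\]
\[
W=\int_P\frac{zB}s,\qquad K=\int_PzB^2,\qquad Y=\int_Ps^2B\dot B .
\]
Since $\int_Q1=0$, we have $\int_PB=\int_Ps\dot B=I^2$ and $\int_PsB=0$. If $G$
is the free propagator in position space, an integration by parts gives
$\int_PsB^2=4\int G^2(\partial G)^2=\frac43I^3$.

There are three contributions to $\langle u\rangle$. Tadpoles divide the $\phi$
propagator by $1+\lambda I(1-\lambda I)+(n+2)\lambda^2I^2$, and so give
$nI(1-\lambda I-n\lambda^2I^2)$. The sunset self-energy with two $\vartheta$
lines gives
\[
2n\lambda^2\int_P\dot B\int_Q\frac{(Q\cdot R)^2}{Q^2R^2}
=\frac{n\lambda^2}2\int_P\dot B\,(s^2B-2sI)=\frac{n\lambda^2}2(Y-2I^3).
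\]
The sunset with three $\phi$ lines gives, with $P_1+\cdots+P_4=0$,
\[
\frac{\lambda^2}6\int
\frac{3n(n-1)(P_1+P_2)^4+n(\sum_jP_j^2)^2}{P_1^4P_2^2P_3^2P_4^2}
=\lambda^2\left[\frac{n(n-1)}2Y+\frac{5n}3I^3\right].
\]
The sum is
\begin{equation}
\langle u\rangle=nI-\lambda nI^2
+\lambda^2\left[n^2\left(\tfrac12Y-I^3\right)+\tfrac23nI^3\right].
\label{u}
\end{equation}

To lowest order $DX=2nW$, and there are again three corrections. Tadpoles
multiply this by $(1-\lambda I)^2(1+n\lambda I)$. The vertex $(\partial u)^2$
changes the bubble $\langle uu\rangle=2nB$ by $-\lambda n^2sB^2$ in the direct
channel and by $-\lambda n(4IB-sB^2)$ in the crossed channels. The vertex
$u(\partial\vartheta)^2$, joined to each current by one $\phi$ and one
$\vartheta$ line, adds $8n\lambda\int_PB_{i\mu}B_{i\mu}/s$. It is convenient to
use the transverse tensor
\[
\Pi_{\mu\nu}=4B_{\mu\nu}-P_\mu P_\nu B-2\delta_{\mu\nu}I,\qquad
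\Xi=\int_P\frac{\Pi_{i\mu}\Pi_{i\mu}}s .
\]
Because $\int_P\Pi_{ii}/s=3W-2DI^2$, we have
$16\int_PB_{i\mu}B_{i\mu}/s=\Xi+K+16IW-4DI^3$. Hence
\begin{equation}
DX=2nW+\lambda\left[n^2(2IW-K)+\tfrac n2(\Xi+3K)-2nDI^3\right].
\label{X}
\end{equation}

All these integrals can be reduced, in any dimension, to integrals of the square
of a single function. Two identities accomplish this. For the first, write
$\{f\}=\int_Qf/(Q^4R^2)$. Differentiating $B$ and exchanging $Q$ with $R$ gives
$\{p\cdot q\}=-zB'$. The integrals of the $q$-divergences of $q/(Q^2R^2)$ and
$pQ_y/(Q^2R^2)$ vanish \cite{IBP}, whence
\[
\{q^2\}=\tfrac D4B-\tfrac12zB',\qquad
\{Q_y\,p\cdot q\}=\tfrac M2\{p\cdot q\}.
\]
Expanding $R^2$ in $\{Q_yR^2\}=0$ now gives $s\{Q_y\}=(3-D)MB/2$. Expanding it
in $\{R^2\}=\int_QQ^{-4}$ gives
\begin{equation}
s\dot B=\int_QQ^{-4}-2zB'-B+(3-D)vB .
\label{id1}
\end{equation}
Integrating Eq.~(\ref{id1}) over $P$ with the weights $1$ and $sB$, we obtain
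\begin{equation}
W=\frac{I^2}{3-D},\qquad Y=\tfrac23(4-D)I^3+(D-2)K .
\label{WY}
\end{equation}

For the second identity, let $A=4B_{\perp\perp}$, where $\perp$ is any one
direction orthogonal to $p$ and to the $y$ axis. The tensor $\Pi$ has the
eigenvalue $A-2I$ in these $D-1$ directions. Its trace fixes the remaining
transverse eigenvalue to be $\Pi_L=-sB-(D-1)A$. The Fourier transform of
$4\partial_iG\,\partial_jG$ is then
\[
E_{ij}=4B_{ij}-2p_ip_jB=A\delta_{ij}+\frac{p_ip_j}z\,(v\Pi_L-A+2I-zB).
\]
Rotational symmetry gives $x_k\partial_iG=x_i\partial_kG$, so
$\partial E_{ij}/\partial p_k$ is symmetric in $i$ and $k$. The coefficient of
$p_ip_j$ must therefore be $2A'$, that is,
\begin{equation}
sB=2I-2zA'-A-(D-1)vA .
\label{id2}
\end{equation}
Integrated with the weight $1/s$, this yields $\int_PzA/s^2=I^2/(3-D)$. Now
\[
K=\int_PBE_{ii}=\tfrac23I^3+(D-1)\int_P\frac{zAB}s,\qquad
\Xi=\int_P\frac{(D-1)(A-2I)^2+v\Pi_L^2}s .
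\]
In the products $AB$, eliminate $B$ by Eq.~(\ref{id2}) and integrate $(A^2)'$ by
parts. With
\[
U=\int_P\frac{zA^2}{s^2},\qquad V=\int_P\frac{zvA^2}{s^2},
\]
the result is
\begin{align}
K&=\tfrac23I^3+(D-1)\left[\frac{2I^3}{3-D}-\frac{4-D}2U+(3-D)V\right],
\label{K}\\
\Xi&=\tfrac43I^3-K+(D-1)\left[\frac{4(2-D)}{3-D}I^3+U-2(3-D)V\right].\nonumber
\end{align}
Equations (\ref{match})--(\ref{X}), (\ref{WY}) and (\ref{K}) combine into
\begin{equation}
\frac1{g_0}=\rho_s-nI+\lambda n\frac{(D-1)(D-2)}{D(D-3)}I^2
-\lambda^2(nc_1+n^2c_2),
\label{three}
\end{equation}
\[
c_1=\frac{D-1}D\left[\frac23I^3-\frac{3-D}2U\right],\qquad
c_2=\left[\frac{1-D}3+\frac2{D(3-D)}\right]I^3
+\left[\frac{D-2}2-\frac1D\right]K .
\]

It remains to expand in $\epsilon$. A hat will denote a factor $4\pi$ for each
loop, and $\zeta_3=\zeta(3)$. The tadpole is
\[
\hat I=2e^{\gamma\epsilon}\Gamma(\epsilon)(2\pi)^{-2\epsilon}\zeta(2\epsilon)
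=-\epsilon^{-1}(1+i_2\epsilon^2+\cdots),
\]
where the value of $i_2$ will not be needed. The function $A$ is finite at $D=2$
for $P\ne0$. Introducing a Feynman parameter and summing over $Q_y$, we find
$\hat A=-2\Phi$, with
\begin{equation}
\Phi(z,M)=\int_0^1d\sigma\,
\ln\left[2\cosh\sqrt{\sigma(1-\sigma)s}-2\cos\sigma M\right].
\label{Phi}
\end{equation}
The poles of $U$ and $V$ therefore come only from small and large $P$, and can
be isolated by subtracting the limiting forms of $A^2$ \cite{AZ}.

Small $P$ requires $M=0$ and affects only $U$. There
\[
\hat A=2\hat I+\frac{2h}\epsilon z^{-\epsilon}+O(z),\qquad
h=\frac{e^{\gamma\epsilon}\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}
{\Gamma(2-2\epsilon)},
\]
the second term being the contribution of $Q_y=0$. As $\epsilon\to0$ these two
terms tend to $4-2\ln z$. The measure is
$e^{\gamma\epsilon}z^{-\epsilon}dz/\Gamma(1-\epsilon)$, so their square,
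integrated over $z<e^2$, contributes to $\hat U$ the amount
\[
\frac{4e^{\gamma\epsilon}\hat I^3}{3h\,\Gamma(1-\epsilon)}+O(\epsilon)
=\frac43(D-1)\hat I^3-\frac83\zeta_3+O(\epsilon).
\]
At large $P$,
\[
\hat A=-\frac\pi4(1+\epsilon+2\epsilon\ln2+\cdots)s^{1/2-\epsilon}
+\frac{32\pi I_x}s+O(s^{-2}),\qquad
I_x=\int_Q\frac{Q_x^2}{Q^2}=\frac{\zeta_3}{2\pi}+O(\epsilon).
\]
The square of the first term has no scale at $M=0$. For $M\neq0$ it contributes
\[
\mp\frac{\pi^2}{48\epsilon}\sum_{M\ne0}|M|^{2-6\epsilon}\to
\pm\frac{\pi^2\zeta_3}4
\]
to $\hat U$ and $\hat V$, respectively. The cross term involves
$\sum_{M\ne0}|M|^{-1-4\epsilon}={\cal E}/4\pi$, where
${\cal E}=1/\epsilon+4(\gamma-\ln2\pi)$. Its $z$ integral supplies
$\Gamma(2-\epsilon)\Gamma(\frac12+2\epsilon)/\Gamma(\frac52+\epsilon)$ in
$\hat U$, and a further factor $(1+4\epsilon)/(5+2\epsilon)$ in $\hat V$. Thus
$\hat U=\frac43(D-1)\hat I^3+\hat U_r$, with \cite{foot1}
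\begin{equation}
\hat U_r=4{\cal J}_0+\frac{\pi^2\zeta_3}4
-\frac{8\zeta_3}3\left({\cal E}-\frac53\right),\qquad
\hat V=4{\cal J}_1-\frac{\pi^2\zeta_3}4
-\frac{8\zeta_3}{15}\left({\cal E}+\frac{14}{15}\right).
\label{UV}
\end{equation}
Here $4{\cal J}_0$ and $4{\cal J}_1$ are the convergent remainders. For $n=1$
they occur only in the combination ${\cal J}={\cal J}_0-2{\cal J}_1$, which is
the pure number
\begin{align}
{\cal J}={}&\int_0^\infty\frac{dz}z\left[\Phi(z,0)^2-\frac{\pi^2z}{64}
-\Theta(e^2-z)(\ln z-2)^2\right]\nonumber\\
&+\sum_{M\ne0}\int_0^\infty dz\,\frac{z(z-M^2)}{s^3}
\left[\Phi(z,M)^2-\frac{\pi^2s}{64}+\frac{2\pi\zeta_3}{\sqrt s}\right],
\label{J}
\end{align}
where $\Theta$ is the step function.

After this separation, the coefficients of $\hat I^3$ in $\hat c_1$ and
$\hat c_2$ are $2(D-1)(D-2)^2/3D$ and
$-\epsilon/3+\epsilon^2/3-9\epsilon^3+\cdots$. Consequently
\begin{align}
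-n\hat c_1-n^2\hat c_2&=\frac{n(n+4)}{3\epsilon}-\frac{n^2}{3\epsilon^2}
-\frac{4n}3-n^2(9+i_2)+{\cal R},\label{poles}\\
{\cal R}&=\frac n4(1+\epsilon)\hat U_r
+\frac{n^2}2\left[(1+3\epsilon)\hat V-(1+2\epsilon)\hat U_r\right].\nonumber
\end{align}
The explicit poles are precisely those of Eq.~(\ref{bare}), so the calculation
reproduces the three-loop $\beta$-function for every $N$. The constant $i_2$
cancels when the one-loop relation $1/g=\rho_s+ni_2\epsilon/4\pi$ is inserted in
the third term of Eq.~(\ref{bare}). But ${\cal R}$ contains one more pole, of
ultraviolet origin:
\begin{equation}
{\cal R}=\frac{2n(8n-5)\zeta_3}{15\epsilon}+O(1),\qquad
{\cal R}\big|_{n=1}=-{\cal J}
+\zeta_3\left[\frac25{\cal E}-\frac4{25}-\frac{3\pi^2}{16}\right].
\label{R}
\end{equation}

This pole has to be removed by the four-derivative terms. They enter at the same
order in $1/L$, through one loop. Expanding them to order $k^2$ and contracting
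the two remaining gradients gives
\begin{equation}
\delta(1/g_0)=4\lambda I_x\,l,\qquad l=2l_1+Nl_2 .
\label{lec}
\end{equation}
The bare coupling $l$ can be fixed independently, by magnon scattering in the
infinite system \cite{GL}. Write the amplitude for $ab\to cd$ as
$\delta_{ab}\delta_{cd}{\cal A}_1+\delta_{ac}\delta_{bd}{\cal A}_2
+\delta_{ad}\delta_{bc}{\cal A}_3$, with Mandelstam variables $s_1$,
$s_2=-ws_1$ and $s_3=-(1-w)s_1$. At tree level
${\cal A}_1=\lambda s_1-\lambda^2[2l_1s_1^2+l_2(s_2^2+s_3^2)]$, and the other
two follow by permutation. The forward amplitude summed over the polarizations
of the target is
\[
F=\left[{\cal A}_1+(n+1){\cal A}_2+{\cal A}_3\right]_{w=0}.
\]
Its tree value, $-2\lambda^2ls_1^2$, contains the same combination $l$.

The two-loop part $F_2$ of this amplitude follows from unitarity. At $L=\infty$
the bubble is
${\cal B}(s_1)=\frac18(1+2\epsilon\ln2+\cdots)(-s_1)^{-1/2-\epsilon}$. Joining
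two tree amplitudes in the $s_1$ channel adds
$\frac12\lambda^2(n-1)s_1^2{\cal B}$ to ${\cal A}_1$, and
$\frac14\lambda^2[s_1^2\pm s_1(s_2-s_3)/D]{\cal B}$ to ${\cal A}_{2,3}$. The
one-loop part of $\sum_js_j{\cal A}_j$ is therefore
\[
\Sigma=\frac{\lambda^2}4s_1{\cal B}(s_1)
\left[(2n-3)s_1^2+\frac{(s_2-s_3)^2}D\right]+\text{cyclic permutations}.
\]
The optical theorem reads
${\rm Im}\,F_2=n\lambda\,{\rm Im}\,{\cal B}(s_1)\,\overline{{\rm Re}\,\Sigma}$,
where the bar is the angular average, with weight $[w(1-w)]^{-1/2-\epsilon}$.
The average of $w^{1/2-\epsilon}$ is $(2/\pi)[1+\epsilon(6-8\ln2)]$. An
additional factor $w$ or $w^2$ multiplies it by $\frac23$ or
$\frac8{15}(1+\epsilon/5)$. We get
\[
{\rm Im}\,F_2=-\frac{n\lambda^3{\cal Q}}{480\pi}s_1^{2-2\epsilon},\qquad
{\cal Q}=(8n-5)[1+\epsilon(6-4\ln2)]
+\epsilon\left[\frac{8n+25}5+\frac{15\pi^2}{32}(8n-11)\right],
\]
where the term in $\pi^2$ comes from ${\rm Re}\,{\cal B}(s_1)$. Dimensional
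analysis and crossing require
$F_2\propto s_1^2[s_1^{-2\epsilon}+(-s_1)^{-2\epsilon}]$, so that
${\rm Re}\,F_2=\cot(\pi\epsilon)\,{\rm Im}\,F_2$. Hence $F$ is finite only if
$l$ has the pole $-\lambda n(8n-5)/(960\pi^2\epsilon)$. Inserted in
Eq.~(\ref{lec}), this cancels the pole in Eq.~(\ref{R}) for every $N$, which is
an independent confirmation of its residue.

For $n=1$, let us define a physical length $\ell$ by the low energy expansion
\begin{equation}
{\rm Re}\,F=\frac{7s_1^{3/2}}{64\rho_s^2}
+\frac{s_1^2\ln(s_1\ell^2)}{80\pi^2\rho_s^3}+\cdots .
\label{ell}
\end{equation}
Then $l=-\lambda({\cal Q}/\epsilon+12\ln\ell)/960\pi^2$. Collecting
Eqs.~(\ref{three}) and (\ref{poles})--(\ref{lec}), and restoring $L$, we have at
$\mu=1/L$
\begin{equation}
\frac1\alpha=\frac1t-\frac{3t}4+\frac{t^2}8\left[\frac{8\zeta_3}5
\left(\ln\frac L{\pi\ell}+\gamma\right)-\frac{86\zeta_3}{25}-\frac{31}3
-{\cal J}\right]+\cdots .
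\end{equation}
The first two terms are those of Ref.~\cite{HN}. Equation (\ref{xi2d}) now gives
the correlation length of the periodic strip,
\begin{equation}
\xi=\frac e8\,\frac{\hbar c}{2\pi\rho_s}\,e^{1/t}\left[1-\frac t2
+t^2\left(\frac{\zeta(3)}5\ln\frac L\ell+C\right)+O(t^3\ln t)\right],
\label{per}
\end{equation}
\[
C=-\frac{\cal J}8+\frac{\zeta(3)}5(\gamma-\ln\pi)-\frac{43\,\zeta(3)}{100}
-\frac5{24}.
\]
An estimate of the integral (\ref{J}) by series gives $C\approx-0.08$
\cite{foot2}. With $L=\hbar c/k_BT$, Eq.~(\ref{per}) is also the low temperature
correlation length of the two-dimensional antiferromagnet.

On a lattice there are further four-derivative terms, which break Lorentz
invariance. To this order they too enter only through one loop. By dimensional
analysis, such a graph is $\sum_M|M|^{2-2\epsilon}\propto\zeta(-2+2\epsilon)$
times at most a simple pole. It is therefore finite, and adds to $1/\alpha$ a
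multiple of $L^{-2}$ with no logarithm. These terms also change the velocity,
but only at relative order $L^{-3}$. Thus Eq.~(\ref{per}) and
$\Delta=\hbar c/\xi$ continue to hold, with the same coefficient $\zeta(3)/5$
for every $S$. The length $\ell$, however, now absorbs the additional couplings.
It is no longer given by Eq.~(\ref{ell}), and need not be the same for the strip
and for the thermal problem. I have not determined it for the Heisenberg model.

We turn to the strip with two identical open edges. At leading order the
boundary condition is $\partial_y\Omega=0$, and each edge carries the action
\cite{MS}
\begin{equation}
\frac12\int d\tau\,dx\left[\left(\kappa_0+\frac\eta{4\pi}\right)
(\partial_\tau\Omega)^2+\left(\kappa_0-\frac\eta{4\pi}\right)
(\partial_x\Omega)^2\right].
\label{edge}
\end{equation}
A term $(\partial_y\Omega)^2$ vanishes by the boundary condition, and terms with
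more derivatives do not affect $1/g_0$ before order $L^{-2}$. Although
irrelevant by power counting, Eq.~(\ref{edge}) changes $1/g_0$ by an amount of
order unity, and so changes $\xi$ by a finite factor.

First put $\eta=0$. Through order $1/L$, the sole effect of $\kappa_0$ is to
replace $L$ by $L_0=L+2\kappa_0/\rho_s$. This is evident at tree level. At one
loop, the determinant of each component of $\phi$ changes from $p\sinh pL$ to
$p\sinh pL+(2\kappa_0/\rho_s)p^2\cosh pL$, with $p^2\to p^2-k^2$ in the twisted
state, and this is the same replacement to first order. We may therefore
evaluate Eq.~(\ref{match}) with the Neumann propagator
\[
G(p;y,y')=\frac1{2L_0}\sum_{m\in\pi\mathbb Z/L_0}
\frac{e^{im(y-y')}+e^{im(y+y')}}{p^2+m^2}.
\]
Let $j_m=\int d^Dp\,(2\pi)^{-D}(p^2+m^2)^{-1}$, and
$\Sigma_r=\sum_{m\neq0}j_m^r$ for $r=1,2$. At coincident points the propagator
is ${\cal G}(y)=(2L_0)^{-1}\sum_{m\neq0}j_m(1+\cos2my)$. The diagonal
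${\cal H}(y)$ of the convolution $G*G$ is the same sum with $j_m$ replaced by
$(1-D/2)j_m/m^2$.

Contracting two fields in the quartic vertices leaves
$\frac\lambda2[{\cal G}(\partial\phi)^2
+(n+1)(\partial_y{\cal G})\,\phi\cdot\partial_y\phi]$; the mass terms from the
$\phi$ and $\vartheta$ loops cancel. The correction to $\int dy\,\langle
u\rangle$ is then $-n\lambda\int dy\,[{\cal G}^2+\frac n2\partial_y{\cal G}\,
\partial_y{\cal H}]$, so that
\[
\int dy\,\langle u\rangle=\frac n2\Sigma_1
-\frac{n\lambda}{4L_0}\left[\Sigma_1^2+\Sigma_2+n(2-D)\Sigma_2\right].
\]
In $X$, the terms with three direct or three reflected propagators reproduce the
periodic integral $W$. In the mixed terms, the integrations over $y$ and $y'$
force the three masses to be $(m,m,0)$. That vacuum integral has the standard
value $(D-2)j_m^2/[2(3-D)m^2]$. The numerator $p^2$ gives $j_m^2$ on the
massless line, and $-m^2$ times this value on each massive line. Hence
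\[
DX=\frac n{2L_0}\,\frac{\Sigma_1^2+(5-2D)\Sigma_2}{3-D},
\]
and
\begin{equation}
\frac1{g_0}=\rho_sL_0-\frac n2\Sigma_1+\frac{n\lambda(D-2)}{4L_0}
\left[\frac{(D-1)\Sigma_1^2+(D-5)\Sigma_2}{D(D-3)}-n\Sigma_2\right].
\end{equation}
The sums are $\zeta$-functions:
$\Sigma_r=-(4\pi\epsilon)^{-r}(2\mu L_0)^{2r\epsilon}[1+O(\epsilon^2)]$.
Therefore
\begin{equation}
\frac1{g_0}=\rho_sL_0+\frac{n(2\mu L_0)^{2\epsilon}}{8\pi\epsilon}
+\frac{n\lambda(2\mu L_0)^{4\epsilon}}{(4\pi)^2L_0}
\left[\frac1\epsilon-\frac n{2\epsilon}-1\right].
\label{open2}
\end{equation}

The one-loop term supplies only half of the pole required by Eq.~(\ref{bare}).
The edges must supply the rest:
\begin{equation}
\kappa_0=\frac n{16\pi\epsilon}+\frac n{8\pi}\ln(2\mu b).
\label{kappa}
\end{equation}
This defines a length $b$ that belongs to the edge and is independent of $L$.
For $n=1$, the logarithm is the one found by Metlitski and Sachdev \cite{MS}.
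Now choose $\mu=1/2L_*$, where the effective width $L_*$ solves
\begin{equation}
L_*=L-\frac n{4\pi\rho_s}\ln\frac{L_*}b .
\label{Lstar}
\end{equation}
Then $L_0=L_*+n\lambda/8\pi\epsilon$. Expanding the one-loop term of
Eq.~(\ref{open2}) about $L_*$ produces $n^2\lambda/(32\pi^2\epsilon L_*)$, which
cancels the two-loop pole proportional to $n^2$. The remaining two-loop pole
agrees with Eq.~(\ref{bare}). Both checks are satisfied without further
adjustment, and we are left with $1/\alpha=1/t_*-nt_*/4$, where
$t_*=1/2\pi\rho_sL_*$.

The anisotropy $\eta$ makes the two stiffnesses of the reduced theory
$1/g\pm\eta/2\pi$. One-loop terms linear in $\eta$ are odd under
$x\leftrightarrow\tau$, and do not change their mean. A rescaling of $x$ and
$\tau$ that preserves areas restores isotropy. It changes $1/\alpha$ by
$-\eta^2t/2$, and multiplies both $\xi$ and $\Delta$ by the square root of the
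velocity $1-\eta t$. For $n=1$, the term $-t_*/4$ cancels the term $\alpha/4$ in
Eq.~(\ref{xi2d}), and the correlation length of the open strip is
\begin{align}
\xi&=\frac e4\,\frac{\hbar c}{2\pi\rho_s}\,e^{1/t_*}
\left[1-\frac{\eta(1+\eta)}2t+\cdots\right]\nonumber\\
&=\frac e4\,\frac{\hbar c}{2\pi\rho_s}\sqrt{\frac bL}\;e^{1/t}
\left[1+\frac t4\left(\ln\frac Lb-2\eta(1+\eta)\right)+O(t^2\ln^2t)\right].
\label{open}
\end{align}
The gap follows from $\Delta\xi=\hbar c\,(1-\eta t)$, to the same accuracy. The
ratio of the open to the periodic correlation length thus tends to zero as
$2\sqrt{b/L}$. Since the matching is insensitive to $\theta$, Eq.~(\ref{open})
also gives the scale at which an open ladder with half-integer $Sn_l$ crosses
over to its gapless behavior.

The amplitude in Eq.~(\ref{open}) can be obtained from a single edge of the
two-dimensional magnet. Metlitski and Sachdev give the local susceptibility at a
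distance $y$ from the edge, less its bulk value, as
$-\frac43T\sum_\omega\int d^2k\,(2\pi)^{-2}\omega^2e^{2ik_yy}/(k^2+\omega^2)^2$,
where $\omega$ runs over the nonzero Matsubara frequencies \cite{MS}. Integrating
over $y$ in the present regularization, and adding the contribution of
Eq.~(\ref{edge}), we have
\[
\chi_{\rm edge}=\frac23\left[\kappa_0+\frac\eta{4\pi}-\frac T2\sum_\omega
\int\frac{d^{D-1}k}{(2\pi)^{D-1}}\frac{\omega^2}{(k^2+\omega^2)^2}\right].
\]
The subtracted term equals $[1/2\epsilon+1+\gamma+\ln(\mu/4\pi T)]/8\pi$. Its
pole cancels that of Eq.~(\ref{kappa}), and at low temperatures
\begin{equation}
\chi_{\rm edge}=\frac1{12\pi\hbar c}\ln\frac T{T_0},\qquad
b=\frac{e^{1+\gamma-2\eta}}{8\pi}\,\frac{\hbar c}{k_BT_0}.
\label{T0}
\end{equation}

Let us specialize to $S=1/2$, for which $\rho_s=0.1800J$ and $\hbar c=1.657Ja$
\cite{Beard}. The fit in Ref.~\cite{MS} to the edge susceptibility data of
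H\"oglund and Sandvik \cite{HS} has $k_BT_0=0.219J$. The product $\Delta\xi$ for
the open four-leg ladder \cite{SCG} gives $\eta=0.0(1)$, and I set $\eta=0$.
Then $b=1.46a$. Equation (\ref{Lstar}) and the first line of Eq.~(\ref{open})
give the following values, listed beside the Monte Carlo results of
Ref.~\cite{SCG} for open ladders.
\begin{center}
\begin{tabular}{c|ccc|cc}
 & \multicolumn{3}{c|}{$\xi/a$} & \multicolumn{2}{c}{$\Delta/J$}\\
$n_l$ & Eq.~(\ref{old}) & Eq.~(\ref{open}) & Monte Carlo
 & Eq.~(\ref{open}) & Monte Carlo\\ \hline
4 & 6.2 & 10.0 & 10.3(1) & 0.165 & 0.160(4)\\
6 & 26.2 & 32.0 & 32.0(10) & 0.052 & 0.053(4)
\end{tabular}
\end{center}
The closeness of the agreement is partly fortuitous. The uncertainty in $\eta$
alone changes $\xi$ by about ten percent, and the fitted slope of
$\chi_{\rm edge}$ is $0.0182/J$, against the asymptotic value $0.0160/J$. A more
robust test is the ratio of the six-leg to the four-leg correlation length,
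which is nearly independent of $b$. It is $3.2$ from Eq.~(\ref{open}), $4.2$
from Eq.~(\ref{old}), and $3.1(1)$ in the simulations. The near equality of the
open and periodic results at $n_l=6$ is also explained: the two curves cross,
roughly where $L=4b$.

To summarize, the response to a twist determines the coupling of the
dimensionally reduced antiferromagnet to three loops for periodic strips and to
two loops for open ones. In each case an operator that is irrelevant by power
counting runs logarithmically, and leaves a universal trace in the gap. In the
bulk this is the term $\frac15\zeta(3)t^2\ln L$; at the edges it is the factor
$L^{-1/2}$. The second effect is visible in existing ladder data. A test of the
first will require precise simulations of wider periodic ladders, or of the
square lattice at low temperatures.

\begin{thebibliography}{99}
\bibitem{foot1}The factor $\zeta_3$ multiplying ${\cal E}$ stands for
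$2\pi I_x$ in $D$ dimensions. The same $I_x$ multiplies the counterterm in
Eq.~(\ref{lec}), so its $O(\epsilon)$ part cancels and is omitted from both.
\bibitem{foot2}Write $\Phi=\pi\sqrt s/8+\varphi$. In the first line of
Eq.~(\ref{J}), the term linear in $\varphi$ is exactly $-\pi^4/6$. The rest is
about $10.00$, from the series $\Phi(z,0)=\ln z-2+z/72-z^2/43200+\cdots$ for
$z<100$ and $\varphi\simeq-8\zeta_3/z$ beyond. The terms of the second line
approach $-256\pi\zeta(5)/(105|M|^3)$, and their asymptotic series suggests a
sum near $-0.03$. The resulting value ${\cal J}\approx-6.3$ is an estimate
without a strict error bound; the exact result is Eq.~(\ref{J}).
\end{thebibliography}

\end{document}
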